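# Minimal generating sets of curves for skein algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kauffman bracket skein algebra of a closed oriented surface of genus $g$, over $\mathbb Q(q^{1/2})$, is generated by $2g$ simple closed curves. This is optimal, and for $g\ge2$ it is fewer than the number of Dehn twists needed to generate the mapping class group. For a one-holed surface of genus $g\ge 2$ the optimal number is $2g+1$.

## 1 Introduction

Let $\Sigma_{g,k}$ be the compact oriented surface of genus $g$ with $k$ boundary circles. The *Kauffman bracket skein algebra* $\mathcal S(F)$ of an oriented surface $F$ is spanned by framed links in $F\times[0,1]$, subject to
$$L_\times=q^{1/2}L_\infty+q^{-1/2}L_0,\qquad L\sqcup\bigcirc=-(q+q^{-1})L,$$
with the product given by stacking. Multicurves form a basis. Unless stated otherwise, the ground field is $\mathbb C$ and $q^{1/2}$ is transcendental. For the question whether given curves generate, this is the same as working over $\mathbb Q(q^{1/2})$. A *curve* means a simple closed curve, up to isotopy.

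Describing $\mathcal S(F)$ is Problem 1.92 (J) of [Ki97]. Bullock [Bu99] found a generating set whose size is exponential in the genus. Presentations are given in [BP00] for small surfaces, and by Chen [Ch26] for genus $2$, on $15$ curves. An algorithm for producing presentations appears in [Pr26].

Santharoubane [Sa24] showed that, on a surface with at most one boundary circle, nonseparating curves which pairwise meet at most once generate the skein algebra whenever their Dehn twists generate the mapping class group. His theorem holds for every $q$ with $q^2\neq1$. It gives $2g+1$ generators for $g\ge2$. It cannot give fewer, since Humphries [Hu79] proved that $2g$ Dehn twists never suffice. We show that skein algebras of closed surfaces escape this bound, and we find the exact minimum.

A *chain* is a sequence of curves in which consecutive curves meet once and the others are disjoint. If $c_1,\dots,c_{2g-1}$ is a chain in $\Sigma_{g,0}$, the complement of its regular neighborhood is an annulus. Let $e$ be the core of this annulus, and let $\iota$ be the hyperelliptic involution which preserves all the $c_i$.

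Our results are as follows.

**Theorem 1.1.** *Let $d\subset\Sigma_{g,0}$ be a curve meeting $e$ exactly once and each $c_i$ at most once. If $g=2$, then $c_1,\dots,c_{2g-1},d$ generate $\mathcal S(\Sigma_{g,0})$. If $g\ge3$, they generate it if and only if $\iota(d)\ne d$.*

**Theorem 1.2.** *Let $g\ge2$. The least number of curves generating $\mathcal S(\Sigma_{g,0})$ is $2g$, and the least number generating $\mathcal S(\Sigma_{g,1})$ is $2g+1$. If instead $q$ is a root of unity with $q^{2g-2}=1$ and $q^4\ne1$, then the least number for $\mathcal S(\Sigma_{g,0})$ is also $2g+1$.*

**Theorem 1.3.** *Let $g\ge3$. The subalgebra of $\mathcal S(\Sigma_{g,0})$ generated by a chain of length $2g$ is the fixed algebra of the corresponding hyperelliptic involution, and it is a maximal proper subalgebra.*

Humphries' system consists of a chain $a_1,\dots,a_{2g}$ and a curve $b$ meeting only $a_4$. Theorem 1.1 applies to the chain $a_2,\dots,a_{2g}$ and $d=b$, so **the curve $a_1$ is redundant**. The intersection graph of the remaining curves is the Dynkin diagram $E_{2g}$, where $E_4=A_4$. Hence $\mathcal S(\Sigma_{g,0})$ is a quotient of the algebra with one generator for each vertex of $E_{2g}$, in which nonadjacent generators commute and adjacent ones satisfy
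$$x^2y-(q+q^{-1})xyx+yx^2+(q-q^{-1})^2y=0. \tag{1}$$
For $g=2,3,4$ the diagram is of finite type $A_4,E_6,E_8$.

These theorems concern generators only. We do not determine the remaining relations, nor the full set of algebraic values of $q$ for which Theorem 1.1 fails.

Section 2 proves the lower bounds, using winding numbers. Section 3 proves the three theorems. For Theorem 1.1 we cut the surface along $e$, and show that the given curves generate a nonzero ideal of the skein algebra of the cut surface. We then show that the quotient by this ideal lives at finitely many special eigenvalues of $e$, and remove these eigenvalues one at a time using $d$. Section 4 is an appendix with two formulas for small surfaces.

The idea of locating an ideal inside a subalgebra comes from Levasseur and Stafford [LS95]. The description of weights by linear inequalities is modelled on Musson and Van den Bergh [MV98].

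**Notation 1.4.** Put $\alpha=q+q^{-1}$ and $\{X\}=-(X+X^{-1})$. The Dehn twist along $z$ is $T_z$. An element of an algebra is *algebraic* if it satisfies a nonzero polynomial over $\mathbb C$.

If curves $x,y$ meet once, then $T_x^{\pm1}(y)$ are linear combinations of $xy$ and $yx$. We use this without comment.

## 2 The skein algebra of $\Sigma_{g,1}$

In this section $F$ is either $\Sigma_{g,1}$, or $\Sigma_{g,0}$ with $q^{2g-2}=1$. Fix a metric on $F$, and a vector field which has no zero in the first case and a single zero in the second. An oriented curve $\gamma$ avoiding the zero has a winding number $\operatorname{rot}(\gamma)$. Passing over the zero changes it by $\pm(2g-2)$. So $(-q)^{\operatorname{rot}(\gamma)}$ is an isotopy invariant in both cases.

Let $\mathbb T$ be the algebra with basis $E_v$, $v\in H_1(F;\mathbb Z)$, and product $E_uE_v=q^{\langle u,v\rangle/2}E_{u+v}$. The sign of the intersection form is chosen to match the skein relation. The next lemma is the usual six-vertex expansion of the Kauffman bracket; compare Turaev's coproduct [Tu91].

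**Lemma 2.1.** *There is an algebra homomorphism $\pi:\mathcal S(F)\to\mathbb T$ such that, for every curve $\gamma$,*
$$\pi(\gamma)=(-q)^{\operatorname{rot}(\gamma)}E_{[\gamma]}+(-q)^{-\operatorname{rot}(\gamma)}E_{-[\gamma]}.$$

*Proof.* Define $\pi$ on a multicurve as the product over its components. The same formula assigns $-\alpha$ to a contractible loop.

Let $\mathbf m,\mathbf n$ be multicurves crossing at right angles. Then $\pi(\mathbf m\mathbf n)$ is a sum over the smoothings of $\mathbf m\cup\mathbf n$ and the orientations of the resulting loops. Group the terms by the orientations induced on the edges of $\mathbf m\cup\mathbf n$. Distribute the winding weights over edges and corners, a quarter turn having weight $u^{\pm1}$, where $u^2=\sqrt{-1}\,q^{1/2}$.

Suppose both strands keep their direction through a crossing. Then only one smoothing is compatible, its two quarter turns cancel, and the weight is $q^{\pm1/2}$ according to the sign of the crossing.

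At any other crossing, $\mathbf m$ has a sink or a source. The weights of these two types are $q^{1/2}u^{\pm2}+q^{-1/2}u^{\mp2}$, and one of them is $0$. Sinks and sources alternate along $\mathbf m$, so every orientation with such a crossing contributes $0$. The remaining terms add up to $\pi(\mathbf m)\pi(\mathbf n)$. ∎

**Proposition 2.2.** *Let $g\ge2$. For any $q$, a set of curves generating $\mathcal S(\Sigma_{g,0})$ or $\mathcal S(\Sigma_{g,1})$ has at least $2g$ elements. If $F$ is as above and $q^4\ne1$, a set of curves generating $\mathcal S(F)$ has at least $2g+1$ elements.*

*Proof.* A skein algebra is graded by first homology modulo $2$, and every graded piece is nonzero. So a generating set of curves spans this homology group. This gives the first claim.

Suppose $\gamma_1,\dots,\gamma_{2g}$ generate $\mathcal S(F)$. Their classes are then independent over $\mathbb Z$. After composing $\pi$ with $E_v\mapsto\chi(v)E_v$ for a suitable character $\chi$, we have $\pi(\gamma_i)=E_{[\gamma_i]}+E_{-[\gamma_i]}$ for all $i$. So the whole image of $\pi$ is fixed by the automorphism $E_v\mapsto E_{-v}$.

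Take two nonseparating curves which cobound a copy of $\Sigma_{1,2}$ containing no zero of the vector field. Their winding numbers differ by $2$. Their images are therefore $\mu E_v+\mu^{-1}E_{-v}$ and $q^2\mu E_v+q^{-2}\mu^{-1}E_{-v}$, with $v\neq0$. These cannot both be fixed when $q^4\ne1$. ∎

## 3 The skein algebra of $\Sigma_{g,0}$

### 3.1 Fundamentals

Let $\Sigma=\Sigma_{g,0}$ and $\mathcal S=\mathcal S(\Sigma)$. Let $\Sigma'\cong\Sigma_{g-1,2}$ be $\Sigma$ cut along $e$, and let $\mathcal S'\subset\mathcal S$ be the span of the multicurves disjoint from $e$. Thus $\mathcal S'$ is the quotient of $\mathcal S(\Sigma')$ in which the two boundary curves are identified.

For a field $\mathbb F\supset\mathbb C$ and $\lambda\in\mathbb F$, call $(\mathcal S'\otimes\mathbb F)/(e-\lambda)$ a *slice* of $\mathcal S'$. Its basis consists of the multicurves in $\Sigma'$ without peripheral components. By a slice of $\mathcal S$ we mean $\mathcal S\otimes\mathbb F$.

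We use the following known facts.

**(F1)** Skein algebras of surfaces over a field are Noetherian domains [PS19]. They remain domains when the boundary curves are set equal to scalars [FKL23].

**(F2)** A proper quotient of a domain of finite Gelfand–Kirillov dimension $D$ has dimension at most $D-1$ [KL00]. If a pants decomposition has $n$ curves, then each slice has dimension at most $2n$, by counting multicurves in Dehn–Thurston coordinates.

**(F3)** $\mathcal S(\Sigma_{1,1})\cong U_q'(\mathfrak{so}_3)$ [BP00]. Its finite-dimensional modules are semisimple. There are countably many simple ones, and each is *classical* or *nonclassical* [HP01, IK05]. The eigenvalues of a nonseparating curve have the form $\{X\}$, where
$$X\in\pm\sqrt{-1}\,q^{\frac12\mathbb Z}\quad\text{(classical)},\qquad X\in\pm q^{\frac12+\mathbb Z}\quad\text{(nonclassical)}. \tag{2}$$

We also use the standard filtration attached to an essential nonperipheral curve $z$. Let $\mathcal F_k$ be the span of the multicurves meeting $z$ at most $k$ times. For $k\ge1$, the $1/k$ twist $T$ along $z$ acts freely on the multicurves with intersection number exactly $k$. So $\mathcal F_k/\mathcal F_{k-1}$ is a free $\mathbb C[T^{\pm1}]$-module. Resolving crossings shows that left and right multiplication by $z$ act on it as
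$$s=q^{k/2}T+q^{-k/2}T^{-1},\qquad t=q^{-k/2}T+q^{k/2}T^{-1}. \tag{3}$$

**Lemma 3.1.** *Let $z$ be an essential curve in $\Sigma$, and let $y\in\mathcal S$.*

1. *If $y$ commutes with $z$, or if $y\,p(z)\in\mathcal F_0$ for a polynomial $p\ne0$, then $y\in\mathcal F_0$.*
2. *$\mathbb C[z]y$ is contained in a finitely generated right $\mathbb C[z]$-module.*

*Proof.* By (3), the operators $s-t$ and $p(t)$ are injective on $\mathcal F_k/\mathcal F_{k-1}$ for $k\ge1$. This proves the first claim.

The same quotient is killed by $s^2+t^2-(q^k+q^{-k})st+(q^k-q^{-k})^2$, and $\mathcal F_0$ is killed by $s-t$. So $y$ is killed by a polynomial in $s,t$ which is monic in $s$. This proves the second claim. ∎

The next lemma quantizes Weyl's first fundamental theorem for ${\rm O}(4)$.

**Lemma 3.2.** *Let $F$ be a regular neighborhood of a chain, with hyperelliptic involution $\iota$. The chain generates the fixed algebra $\mathcal S(F)^\iota$.*

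*Proof.* Write $F$ as two disks joined by bands $1,\dots,m$. The involution exchanges the disks and reverses each band. Let $t_{ij}$ be the curve running through bands $i$ and $j$. It is fixed by $\iota$, and the chain is $t_{12},\dots,t_{m-1,m}$. The curve $t_{i,j+1}$ is a smoothing of the single crossing of $t_{ij}$ and $t_{j,j+1}$. Hence all $t_{ij}$ lie in the algebra generated by the chain.

Work over the local ring $\mathcal O$ of $\mathbb Q[q^{\pm1/2}]$ at $q^{1/2}=-1$. Let $G_N$ be the $\iota$-fixed part of the span of the multicurves passing through the bands at most $N$ times in total. It is a free $\mathcal O$-module of finite rank, and it contains every product of at most $N/2$ of the $t_{ij}$. By Nakayama's lemma, it suffices to show that these products span $G_N$ at $q^{1/2}=-1$.

At this value the skein algebra is the ${\rm SL}_2$-character ring [Bu97, PS19]. Let $g_i\in{\rm SL}_2$ be the holonomy along band $i$. An element of $G_N$ is the restriction of a polynomial of degree at most $N$ in $m$ arbitrary $2\times2$ matrices. This polynomial is invariant under simultaneous left and right multiplication by ${\rm SL}_2$, that is, under ${\rm SO}(4)$ for the quadratic form $\det$.

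The involution acts by taking adjugates, which is an orthogonal map of determinant $-1$. So after averaging, the polynomial is ${\rm O}(4)$-invariant. By Weyl's theorem, it is a polynomial of degree at most $N/2$ in the inner products. On ${\rm SL}_2^m$ these are $\operatorname{tr}(g_ig_j^{-1})$, which equals $-t_{ij}$ for $i\ne j$ and $2$ for $i=j$. ∎

Let $\mathcal B\subset\mathcal S$ be the subalgebra generated by $c_1,\dots,c_{2g-1},d$, and put $\mathcal B'=\mathcal B\cap\mathcal S'$. By Lemma 3.2 and averaging,
$$(\mathcal S')^\iota\subset\mathcal B',\qquad\text{and in particular }e\in\mathcal B'. \tag{4}$$
Let $\partial\subset\Sigma'$ be the boundary of a regular neighborhood of $e\cup d$.

**Lemma 3.3.** *Suppose $g\ge3$ and $\iota(d)\ne d$. Then $\mathcal B'$ contains a two-sided ideal $\mathfrak c$ of $\mathcal S'$ whose image in every slice is nonzero.*

*Proof.* The curves $e$ and $d$ lie in $\mathcal B$, and they meet each generator at most once. So $\mathcal B$ is stable under $T_e$ and $T_d$. The class $h=(T_eT_d)^3$ preserves $e$, so the curves $h(c_i)$ lie in $\mathcal B'$.

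We claim that some $h(c_i)$ is not fixed by $\iota$. Otherwise $h^{-1}\iota h\,\iota$ fixes each $c_i$ with its orientation, so $h^{-1}\iota h=T_e^k\iota$ for some $k$. Squaring gives $k=0$. Then $\iota$ commutes with $h^2=T_\partial$, so it preserves the one-holed torus bounded by $\partial$. It acts by $-1$ on the homology of this torus, and hence fixes $d$. This is a contradiction.

Choose $\gamma=h(c_i)$ with $\iota(\gamma)\ne\gamma$, and put $\kappa=\gamma-\iota(\gamma)$. By (4), $\kappa\in\mathcal B'$. If $y\in\mathcal S'$ and $\iota(y)=y$, then $y\kappa,\kappa y\in\mathcal B'$. The same holds if $\iota(y)=-y$, since then both products are fixed by $\iota$. Therefore
$$\mathfrak c:=\mathcal S'\kappa^2\mathcal S'=(\mathcal S'\kappa)(\kappa\mathcal S')\subset\mathcal B'.$$
In each slice $\kappa$ is a difference of two distinct basis elements, so $\kappa^2\neq0$ there by (F1). ∎

### 3.2 Prime quotients

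In this subsection $g\ge3$, the pair $(\mathcal A,F)$ is $(\mathcal S,\Sigma)$ or $(\mathcal S',\Sigma')$, and $\mathcal T$ is the quotient of $\mathcal A$ by a prime ideal.

**Lemma 3.4.** *Let $z_1,\dots,z_m$ be disjoint essential curves in $F$, possibly including $e$. There are an algebraically closed field $\mathbb F\supset\mathbb C$ and a nonzero $\mathcal T\otimes\mathbb F$-module generated by a common eigenvector of the $z_i$, such that the eigenvalue of $z_i$ lies in $\mathbb C$ exactly when $z_i$ is algebraic in $\mathcal T$.*

*If $z_1$ is algebraic, its eigenvalue can be taken to be any root of its minimal polynomial.*

*Proof.* Let $\Gamma\subset\mathcal T$ be generated by the $z_i$, and let $\mathfrak q$ be a minimal prime of $\Gamma$. For the last assertion, choose $\mathfrak q$ inside a maximal ideal containing $z_1-\mu$, where $\mu$ is the given root. Let $\mathbb F$ be an algebraic closure of the fraction field of $\Gamma/\mathfrak q$.

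The module $\mathcal T\otimes_\Gamma\Gamma_{\mathfrak q}$ is nonzero, and $\mathfrak q\Gamma_{\mathfrak q}$ is nilpotent. Hence $\mathcal T\otimes_\Gamma\mathbb F\ne0$. It is generated by the eigenvector $1\otimes1$.

Suppose the eigenvalue $\mu$ of $z=z_i$ lies in $\mathbb C$. Then $z-\mu\in\mathfrak q$ is a zero divisor, so
$$I=\{y\in\mathcal T:\dim\mathbb C[z]y<\infty\}$$
is nonzero. It is a right ideal, and it is a left ideal by Lemma 3.1. Being finitely generated as a right ideal, it satisfies $p(z)I=0$ for some $p\ne0$. Since $\mathcal T$ is prime, $p(z)=0$. The converse is clear. ∎

**Lemma 3.5.** *No nonseparating curve of $F$ is algebraic in $\mathcal T$.*

*Proof.* Suppose $p(z)=0$ in $\mathcal T$, where $z$ is nonseparating and $p\ne 0$. Let $z'$ meet $z$ once, and let $\mathcal H\subset\mathcal T$ be the image of the skein algebra of the one-holed torus which they fill.

For large $k$, the Laurent polynomials $p(s)$ and $p(t)$ given by (3) have no common zero. So the filtration $\mathcal F_k$ stabilizes in $\mathcal H$, and $\mathcal H$ is a finite module over the polynomials in the boundary curve. If the boundary curve were not algebraic, every complex number would be its value on some finite-dimensional simple module. This contradicts (F3). So $\mathcal H$ is finite-dimensional and semisimple, and $z'$ is algebraic.

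The two families of eigenvalues in (2) are disjoint. So the spectral projections of $z$ and of $z'$ onto the classical eigenvalues are the same central idempotent of $\mathcal H$. Any two nonseparating curves are joined by a sequence of curves in which consecutive ones meet once. Hence all nonseparating curves are algebraic, and they all have the same such projection.

Since $F$ has genus at least $2$, it contains two pairs of pants adjacent along a curve $x$, all of whose boundary curves are nonseparating. Take a common eigenvector of these curves. Its parameters all belong to the same family in (2).

A product of three parameters from one family is never an integral power of $q$. The square of such a parameter is never an even power of $q$. So Lemma 4.2 can be applied indefinitely, and $x$ has infinitely many eigenvalues. This is a contradiction. ∎

Now let $P$ be a pants decomposition of $F$ with $n$ curves, each of which borders two different pairs of pants. Let $V$ be a module over a slice of $\mathcal A$, containing a common eigenvector $v$ with eigenvalues $\{X_f\}$, $f\in P$. When $F=\Sigma'$, write $\lambda=\{X\}$ and give both boundary curves the parameter $X$.

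Consider a pair of pants with boundary curves $a,b,c$. Whenever
$$X_a^{\epsilon_a}X_b^{\epsilon_b}X_c^{\epsilon_c}=q^{m},\qquad \epsilon_a,\epsilon_b,\epsilon_c\in\{\pm1\},\quad m>0\text{ odd}, \tag{5}$$
we attach to it the function
$$\ell(k)=m+2(\epsilon_ak_a+\epsilon_bk_b+\epsilon_ck_c),\qquad k\in\mathbb Z^P,$$
where $k_a=0$ if $a$ is a boundary curve of $F$. Call $\ell$ a *wall* of this pair of pants. Let $\Omega\subset\mathbb Z^P$ be the set where all walls are positive. It contains $0$. We assume:

$(*)$ For each $f\in P$, either $X_f$ is transcendental over $\mathbb C$, or $X_f=q^j$ with $j\in\mathbb Z$ and $j+2k_f\ge3$ for all $k\in\Omega$.

A *step* changes one coordinate of $k$ by $\pm1$. By Lemma 4.2, every step inside $\Omega$ carries a nonzero eigenvector with parameters $(q^{2k_f}X_f)$ to a nonzero eigenvector with the new parameters. Indeed, the condition in that lemma fails only when a wall changes sign.

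Call a pair of pants *raisable* if from each point of $\Omega$ there is a path of steps in $\Omega$ whose net effect increases all its walls and decreases no wall.

**Lemma 3.6.** *If all pairs of pants are raisable, then $V$ is a faithful module over the slice.*

*Proof.* The component of $0$ in $\Omega$ contains points at which all walls are as large as we like. So it contains arbitrarily large boxes.

For $f\in P$, let $y_f$ be a curve meeting $f$ twice and disjoint from the rest of $P$. Put $y^r=\prod_fy_f^{r_f}$, in a fixed order. Suppose that $\sum_r\varphi_ry^r$ acts as zero on $V$, where the $\varphi_r$ are polynomials in the curves of $P$, not all zero. Choose $r$ maximal in the product order with $\varphi_r\neq0$.

Apply the sum to an eigenvector at a point $k$ far inside a large box, and take the component at $k+r$. Only $y^r$ has such a component, and it is nonzero. So $\varphi_r$ vanishes at the eigenvalues belonging to $k+r$. As this holds on arbitrarily large grids, $\varphi_r=0$. This is a contradiction.

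Thus the ordered monomials in the $2n$ curves $f,y_f$ are linearly independent modulo the annihilator of $V$. By (F1) and (F2), the annihilator is zero. ∎

A pair of pants without walls is raisable. Say that a pair of pants is *simple* if its walls are all positive on $\mathbb Z^P$ as soon as one chosen wall and the walls of the other pairs of pants are positive. We then discard its other walls, which leaves $\Omega$ unchanged.

**Lemma 3.7.** *Suppose each pair of pants is simple or raisable. Then either all are raisable, or all are simple and multiplying their chosen equations (5) gives*
$$X^{\epsilon}=q^{M},\qquad M>0\text{ even}. \tag{6}$$
*Here $\epsilon\in\{0,\pm2\}$ is the sum of the exponents of the boundary curves of $F$. When $F$ is closed, the left side is $1$.*

*Proof.* A simple pair of pants adjacent to a raisable one is raisable. To see this, first raise the neighbor, and then make a step on the common curve. So if one pair of pants is raisable, all are.

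Otherwise each curve of $P$ occurs with opposite exponents on its two sides, since equal exponents would give a step increasing both walls. The interior parameters therefore cancel in the product. There are $2g-2$ pairs of pants, each contributing a positive odd exponent. This gives (6). ∎

**Proposition 3.8.**

1. *The algebra $\mathcal S$ has no nonzero prime ideal.*
2. *Let $\mathcal T$ be a prime quotient of $\mathcal S'/\mathfrak c$, with $\mathfrak c$ as in Lemma 3.3. Then $e$ is a scalar $\{X\}$ in $\mathcal T$, where $X^2=q^m$ for some even $m>0$. Moreover $\partial$ is algebraic in $\mathcal T$, and $\{q^{m+1}\}$ is not a root of its minimal polynomial.*

*Proof.* Suppose that two sign patterns on a pair of pants, neither equal nor opposite, both give odd powers of $q$. Then the square of one of the three parameters lies in $q^{2\mathbb Z}$. We use this to count walls.

First choose $P$ with all curves nonseparating, and take $V$ from Lemma 3.4. By Lemma 3.5, all $X_f$ are transcendental over $\mathbb C$.

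If $F=\Sigma$, each pair of pants has at most one wall and (6) is impossible. So $V$ is faithful by Lemmas 3.6 and 3.7. This proves the first claim.

Let $F=\Sigma'$, and include $e$ among the curves in Lemma 3.4. If $X^2\notin q^{2\mathbb Z}$ or $X^2=1$, then again each pair of pants has at most one wall and (6) is impossible. So $V$ is faithful over the slice, contrary to $\mathfrak cV=0$. After inverting $X$ if necessary, we therefore have $X^2=q^m$ with $m>0$ even. By Lemma 3.4, $e$ is algebraic. Since it is central and $\mathcal T$ is prime, it is a scalar.

Next choose $P$ to consist of $\partial$ and nonseparating curves. This is possible because $\partial$ cuts off a copy of $\Sigma_{g-1,1}$ from $\Sigma'$, and $g-1\ge2$. Let $\Pi_0$ be the pair of pants bounded by $\partial$ and the two copies of $e$. Let $\Pi_1$ be the pair of pants on the other side of $\partial$. Write the eigenvalue of $\partial$ as $\{Y\}$.

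If $\partial$ were not algebraic, $Y$ would be transcendental. Then $\Pi_0$ would have no wall, and every other pair of pants would have at most one. So $V$ would be faithful, which is impossible.

Finally suppose that $\{q^{m+1}\}$ is a root of the minimal polynomial of $\partial$. By Lemma 3.4 we may take $Y=q^{m+1}$. Put $j=m+1+2k_\partial$. The walls of $\Pi_0$ are $j-m$, $j$ and $j+m$. So $\Pi_0$ is simple, with chosen equation $YX^{-2}=q$. Also $j\ge3$ on $\Omega$, so $(*)$ holds.

If $\Pi_1$ has walls, they come from a single product $Z=X_b^{\pm1}X_c^{\pm1}$ of its other two parameters, unique up to inversion. This product is an even power of $q$. Let $z(k)$ be its exponent after shifting by $k$, with $z(0)\ge0$. There are two cases.

* If $z(0)<m+1$, the walls of $\Pi_1$ are $j+z$ and $j-z$. Increasing $k_\partial$ then raises both $\Pi_0$ and $\Pi_1$. The same is true if $\Pi_1$ has no wall.
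* If $z(0)>m+1$, the walls of $\Pi_1$ are $z-j$ and $z+j$. Then $\Pi_1$ is simple, with chosen wall $z-j$.

Every other pair of pants has at most one wall, so Lemma 3.7 applies. Equation (6) would read $q^{-m}=q^M$, which is false. Hence $V$ is faithful, a contradiction. ∎

### 3.3 Proofs of the theorems

For $y\in\mathcal S'$, put
$$\Theta(y)=e\,d\,y\,d+d\,y\,d\,e-\alpha\,d\,y\,e\,d.$$

**Lemma 3.9.** *We have $\Theta(\mathcal S')\subset\mathcal S'$ and $\Theta(\mathcal B')\subset\mathcal B'$.*

*Proof.* Let $s,u,t$ denote insertion of a factor $e$ at the left, middle and right of the expression $dyd$. Put
$$\Phi(s,u)=s^2+u^2-\alpha su+(q-q^{-1})^2.$$
By (1), both $\Phi(s,u)$ and $\Phi(t,u)$ kill $dyd$. So does their difference $(s-t)(s+t-\alpha u)$. Thus $\Theta(y)$ commutes with $e$, and it lies in $\mathcal S'$ by Lemma 3.1. The second inclusion follows since $d,e\in\mathcal B$. ∎

**Proposition 3.10.** *If $g\ge3$ and $\iota(d)\ne d$, then $\mathcal B'=\mathcal S'$.*

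*Proof.* The polynomials $p$ with $p(e)\mathcal S'\subset\mathcal B'$ form an ideal. Since $\mathcal S'$ is Noetherian, $\mathfrak c$ contains a product of prime ideals, each containing $\mathfrak c$. By Proposition 3.8, the ideal of such polynomials is nonzero. Moreover every root of its generator $p$ has the form $\{X\}$ with $X^2=q^m$ and $m>0$ even.

Suppose that $p$ is not constant. Choose a root $\lambda=\{X\}$ with $m$ maximal, and let $N$ be its multiplicity. Then $\lambda'=\{qX\}$ is not a root of $p$. We will prove that
$$\mathcal S'=\mathcal B'+(e-\lambda)^N\mathcal S'. \tag{7}$$
Write $p(e)=(e-\lambda)^Np_1(e)$. Multiplying (7) by $p_1(e)$ gives $p_1(e)\mathcal S'\subset\mathcal B'$, contrary to the choice of $p$. So (7) proves the proposition.

*Step 1: a module on which to compute.* Let $V=\mathcal S/\mathcal S(e-\lambda)^N$, and let $v$ be the class of $1$. By Lemma 3.1, $e$ acts locally finitely on $V$, and $y\mapsto yv$ embeds $\mathcal S'/(e-\lambda)^N$ in $V$.

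Let $V_\lambda$ and $V_{\lambda'}$ be the generalized eigenspaces of $e$. They are stable under $\mathcal S'$. On $V_\lambda$ write $e=\{\mathsf X\}$, where $\mathsf X$ is a power series in $e-\lambda$ with constant term $X$. Let
$$U:V_\lambda\to V_{\lambda'},\qquad D:V_{\lambda'}\to V_\lambda$$
be the components of the action of $d$. By Lemma 4.1,
$$eU=U\varphi(e),\qquad De=\varphi(e)D,\qquad DU=h_0(e)W. \tag{8}$$
Here $\varphi(e)=\{q\mathsf X\}$, the series $h_0$ is invertible, and
$$W=\partial+q\mathsf X^2+q^{-1}\mathsf X^{-2}.$$
The series $\varphi$ has a compositional inverse $\psi$ at $\lambda'$, because $q^2X^2\ne1$.

*Step 2: producing elements of $\mathcal B'$.* Let $x\in\mathcal S'$. Choose a polynomial $f$ such that $f(e)$ acts on the vectors $dUv$ and $deUv$ as the projection to $V_\lambda$. Choose a multiple $r$ of $p$ such that $r(e)$ acts on $dv$ and $dev$ as the projection to $V_{\lambda'}$. The latter is possible since $p(\lambda')\ne0$. Put
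$$y=\Theta(f(e)x),\qquad b=\Theta(r(e)y).$$
Then $r(e)y\in p(e)\mathcal S'\subset\mathcal B'$, so $b\in\mathcal B'$ by Lemma 3.9.

Both $y$ and $b$ commute with $e$, so they preserve its generalized eigenspaces. Using (8), we get
$$bv=(2e-\alpha\varphi(e))\,DyUv,\qquad yUv=(2e-\alpha\psi(e))\,UxDUv.$$
The constant terms of the two factors in parentheses are $\{X\}-\{q^2X\}$ and $\{qX\}-\{q^{-1}X\}$. They are nonzero, since $q^2X^2\ne1$ and $X^2\neq1$. Hence
$$b\equiv h(e)\,WxW\pmod{(e-\lambda)^N\mathcal S'},$$
where $h$ is an invertible power series which does not depend on $x$.

*Step 3: inverting $W$.* Let $\mathcal Q=\mathcal S'/(\mathfrak c+(e-\lambda)^N\mathcal S')$. In $\mathcal Q$, the element $W$ differs from $\partial-\{q^{m+1}\}$ by a central nilpotent element. Some product of prime ideals of $\mathcal Q$ is zero. So by Proposition 3.8, $\partial$ satisfies in $\mathcal Q$ a polynomial which does not vanish at $\{q^{m+1}\}$. Thus $W$ is invertible in $\mathcal Q$.

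It follows that $x\mapsto h(e)WxW$ maps onto $\mathcal Q$. By Step 2, $\mathcal B'$ maps onto $\mathcal Q$. Since $\mathfrak c\subset\mathcal B'$, this proves (7). ∎

*Proof of Theorem 1.1.* If $g\ge3$ and $\iota(d)=d$, then $\mathcal B\subset\mathcal S^\iota\ne\mathcal S$.

In the other cases $\mathcal S'\subset\mathcal B$. For $g\ge3$ this is Proposition 3.10. For $g=2$ it follows from (4), because $\iota$ fixes every curve.

Choose a Humphries system with $a_1=e$ and $a_2=d$. Its other curves are disjoint from $e$, so the whole system lies in $\mathcal B$. By Santharoubane's theorem, $\mathcal B=\mathcal S$. ∎

*Proof of Theorem 1.2.* The lower bounds are Proposition 2.2. The upper bound $2g+1$ is Santharoubane's theorem applied to Humphries' system.

For the upper bound $2g$, apply Theorem 1.1 to the chain $a_2,\dots,a_{2g}$ and $d=b$. In the usual picture of $\Sigma_{g,0}$, the curve $e$ is the outer equator and $b$ is a meridian joining it to the second hole. So they meet once. The curves $b$ and $\iota(b)$ bound a neighborhood of $a_1\cup a_2\cup a_3$, and they are not isotopic when $g\ge3$. ∎

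*Proof of Theorem 1.3.* The map $\mathcal S(\Sigma_{g,1})\to\mathcal S$ is onto and commutes with $\iota$. By Lemma 3.2 and averaging, the chain generates $\mathcal S^\iota$, which is proper since $g\ge3$.

A strictly larger subalgebra contains an element $\kappa\ne0$ with $\iota(\kappa)=-\kappa$. As in Lemma 3.3, it then contains the nonzero ideal $\mathcal S\kappa^2\mathcal S$. By Proposition 3.8, this ideal is $\mathcal S$. ∎

## 4 Appendix: ladder formulas

The two computations below are standard for the algebras of Bullock and Przytycki [BP00]; see [Zh91, Ta15]. We record them in our normalization.

**Lemma 4.1.** *Let $x,y$ be curves meeting once, and let $\partial$ bound a neighborhood of $x\cup y$. Let $V$ be a module on which $x$ acts locally finitely, and suppose $X^2\notin\{1,q^{-2}\}$. On the generalized $\{X\}$-eigenspace, write $x=\{\mathsf X\}$ with $\mathsf X-X$ locally nilpotent.*

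*Let $U$ and $D$ be the components of $y$ from this space to the generalized $\{qX\}$-eigenspace and back. Then $xU=U\{q\mathsf X\}$, $Dx=\{q\mathsf X\}D$, and*
$$DU=\frac{\partial+q\mathsf X^2+q^{-1}\mathsf X^{-2}}{(\mathsf X-\mathsf X^{-1})(q\mathsf X-q^{-1}\mathsf X^{-1})}.$$

*Proof.* The successive twists $y_k$ of $y=y_0$ along $x$ satisfy
$$xy_k=q^{\frac12}y_{k+1}+q^{-\frac12}y_{k-1},\qquad y_kx=q^{-\frac12}y_{k+1}+q^{\frac12}y_{k-1},$$
$$q^{\frac12}y_0y_1-q^{-\frac12}y_1y_0=(q-q^{-1})x,\qquad y_1y_{-1}=qy_0^2+q^{-1}x^2+\partial-\alpha.$$
On the generalized $\{X\}$-eigenspace, the second recurrence gives
$$y_k=U(-q^{\frac12}\mathsf X)^k+U'(-q^{\frac12}\mathsf X^{-1})^k.$$
The first then gives $xU=U\{q\mathsf X\}$ and $xU'=U'\{q\mathsf X^{-1}\}$.

Likewise, the component of $y_k$ with values in the generalized $\{X\}$-eigenspace is
$$(-q^{-\frac12}\mathsf X^{-1})^kD+(-q^{-\frac12}\mathsf X)^kD',$$
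where $Dx=\{q\mathsf X\}D$ and $D'x=\{q\mathsf X^{-1}\}D'$. In particular $DU'=D'U=0$.

Put $R=(q\mathsf X-q^{-1}\mathsf X^{-1})DU$ and $R'=(q\mathsf X^{-1}-q^{-1}\mathsf X)D'U'$. The diagonal components of the last two relations are
$$R+R'=-(q-q^{-1})x,\qquad -\mathsf X^{-1}R-\mathsf XR'=q^{-1}x^2+\partial-\alpha.$$
Eliminating $R'$ gives $(\mathsf X-\mathsf X^{-1})R=\partial+q\mathsf X^2+q^{-1}\mathsf X^{-2}$. ∎

**Lemma 4.2.** *In a four-holed sphere, let $x$ separate the boundary curves $a,b$ from $c,d$, and let $y$ meet $x$ twice. Let $v\ne0$ be a common eigenvector of $x,a,b,c,d$, with eigenvalues $\{X\},\{A\},\{B\},\{C\},\{D\}$, where $X^2\notin\{1,q^{\pm2},q^{\pm4}\}$.*

*Then $yv=v_++\beta v+v_-$, where $\beta$ is a scalar and $xv_\pm=\{q^{\pm2}X\}v_\pm$. If none of the numbers*
$$qXA^{\pm1}B^{\pm1},\qquad qXC^{\pm1}D^{\pm1}$$
*equals $1$, then $v_+\ne0$. The same holds for $v_-$, with $X^{-1}$ in place of $X$.*

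*Proof.* We may assume that $y$ separates $a,c$ from $b,d$. Put
$$p=ab+cd,\qquad p_0=ac+bd,\qquad p_1=ad+bc,\qquad \rho=a^2+b^2+c^2+d^2+abcd-\alpha^2,$$
and read the indices of $p_k$ modulo $2$. The successive half twists $y_k$ of $y=y_0$ satisfy
$$xy_k=qy_{k+1}+q^{-1}y_{k-1}+p_{k+1},\qquad y_kx=q^{-1}y_{k+1}+qy_{k-1}+p_{k+1},$$
$$qy_0y_1-q^{-1}y_1y_0=(q-q^{-1})(\alpha x+p),$$
$$y_1y_{-1}=q^2y_0^2+q^{-2}x^2+qp_0y_0+q^{-1}px+\rho.$$

Let $\xi=\{X\}$. Since $\xi^2\ne\alpha^2$, there is a unique $2$-periodic sequence $\beta_k$ with $\xi\beta_k-\alpha\beta_{k+1}=p_{k+1}$. The two recurrences give
$$y_kv=(-qX)^kv_++\beta_kv+(-qX^{-1})^kv_-,$$
where $v_\pm$ have the stated eigenvalues.

Let $w_\pm$ be the component of $yv_\pm$ in the generalized $\xi$-eigenspace. The corresponding component of $y_kv_\pm$ is $(-q^{-1}X^{\mp1})^kw_\pm$. Put $R_\pm=(q^2X^{\pm1}-q^{-2}X^{\mp1})w_\pm$. Applying the last two relations to $v$ gives
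$$R_++R_-=(q-q^{-1})(\beta_0\beta_1-\alpha\xi-p)v,$$
$$-X^{-1}R_+-XR_-=(q^2\beta_0^2-\beta_1^2+qp_0\beta_0+q^{-2}\xi^2+q^{-1}p\xi+\rho)v.$$
Eliminating $R_-$ yields the Askey–Wilson factorization
$$w_+=\frac{\prod_{\pm,\pm}(1-qXA^{\pm1}B^{\pm1})\ \prod_{\pm,\pm}(1-qXC^{\pm1}D^{\pm1})}{(qX)^4\,(X-X^{-1})(qX-q^{-1}X^{-1})^2(q^2X-q^{-2}X^{-1})}\,v.$$
Under the hypothesis, $w_+\ne0$, and so $v_+\ne0$. ∎
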